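\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\CV}{\operatorname{CV}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hdelta}{\widehat{\delta}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Stochastic stability without inducing]{A short proof of strong stochastic
stability for summable interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's theorem that interval maps with the summability
condition of exponent one are strongly stochastically stable. The proof uses no
inducing scheme, and it yields a uniform $L^1$ modulus of continuity for the
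stationary densities.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Jakobson~\cite{J} it has been known that many interval maps with
critical points have an absolutely continuous invariant probability measure (acip).
Such a measure exists as soon as the derivatives along the orbits of the critical
values tend to infinity~\cite{BRSS}. Shen~\cite{S} proved that if the reciprocals of
these derivatives are summable, then the acip is also stable under small random
perturbations. The purpose of this paper is to give a simpler proof of that theorem
in its full generality.

Let $f:[0,1]\to[0,1]$ be a multimodal map of class $C^3$ with non-flat critical
points, all of whose periodic points are hyperbolic repelling. Write $\Crit$ for its
critical set and $\CV=f(\Crit)$. The \emph{summability condition of exponent $1$} is
\begin{equation}\label{eq:sum}
W:=\max_{v\in\CV}\sum_{n=0}^\infty\frac1{|Df^n(v)|}<\infty .
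\end{equation}
The perturbations are drawn from an \emph{admissible} space $\Omega\ni f$, defined in
\S\ref{ss:space}. If the critical points of $f$ are non-degenerate and lie in
$(0,1)$, a small $C^2$ neighborhood of $f$ is an example. Let $\Omega_\eps$ be the
set of $g\in\Omega$ with $|g-f|\le\eps$ and $|Dg-Df|\le\eps$. An
\emph{$\eps$-random orbit} is a sequence $x_{n+1}=g_n(x_n)$, $n\ge0$, given together
with the maps $g_n\in\Omega_\eps$.

Let $\nu_\eps$ be a Borel probability measure on $\Omega_\eps$. We write
$\nu_\eps\in\mathscr M_\eps(L)$ if
\begin{equation}\label{eq:noise}
p_\eps(E|x):=\nu_\eps\{g: g(x)\in E\}\le L\Big(\frac{|E|}{2\eps}\Big)^{1/L}
\end{equation}
for all $x\in[0,1]$ and all Borel sets $E$, where $|E|=\Leb(E)$. A probability
measure $\mu_\eps$ is \emph{stationary} if
$\mu_\eps=\int p_\eps(\cdot|x)\,d\mu_\eps(x)$. It is \emph{physical} if
\begin{equation}\label{eq:phys}
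\frac1N\sum_{n<N}\delta_{x_n}\to\mu_\eps\quad\text{in the weak star topology}
\end{equation}
for a set of random orbits of positive $\Leb\times\nu_\eps^{\mathbb N}$ measure.

\begin{mainthm}[Shen]
Let $f$ be as above, and suppose that it satisfies \eqref{eq:sum} and is ergodic for
the Lebesgue measure. Let $\Omega\ni f$ be admissible, let $L>1$, and let
$\nu_\eps\in\mathscr M_\eps(L)$ for all small $\eps>0$.
\begin{enumerate}
\item[(i)] For all small $\eps>0$ there is exactly one physical measure $\mu_\eps$.
It is absolutely continuous, it is the only stationary measure, and \eqref{eq:phys}
holds for almost every random orbit.
\item[(ii)] As $\eps\to0$, the density of $\mu_\eps$ tends in $L^1$ to the density of
the unique acip of $f$.
\end{enumerate}
\end{mainthm}

Earlier results on stochastic stability of such maps~\cite{KK,BeY,T,BaV} require
conditions of Misiurewicz or Benedicks--Carleson type. A general criterion based on
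random inducing is given in~\cite{AV}. The proof in~\cite{S} selects preferred
binding periods, derives a rate of expansion in time, and proves a large deviation
estimate for the depths of successive returns. It then builds, scale by scale, an
induced Markov map on a random nice set with a uniform tail. Ji's recent version of
the theorem for contracting Lorenz maps~\cite{Ji} follows the same plan.

None of these steps is needed here. We follow a single quantity $Z_n$ along a random
orbit. Its reciprocal is the scale around $x_n$ on which
$g_{n-1}\circ\dots\circ g_0$ has an inverse branch of bounded distortion. We never
ask how long an orbit waits until $Z_n$ is small. We only ask \emph{how often} $Z_n$
is large, and this can be answered by telescoping $\log Z_n$. The argument has three
steps.

First, the first landing in a small critical neighborhood has small distortion, and
it expands strongly if it starts near a critical value (Theorem~\ref{th:land}). Each
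of these two statements helps to prove the other, so one induction on the scale gives
both. Second, it follows that the visits to such a neighborhood at which $Z_n$ is
large are paid for by much deeper visits (Lemma~\ref{lem:count}). The frequencies of
visits therefore satisfy inequalities of the form $S\le C+S/2$, and $Z_n$ is rarely
large (Theorem~\ref{th:tail}). Third, this bounds the $L^1$ modulus of continuity of
every stationary density (Proposition~\ref{prop:mod}). Convergence and uniqueness
both follow by compactness. The modulus of continuity is a by-product. On the other
hand, we do not recover the rate of expansion or the tail of the inducing time
obtained in~\cite{S}.

From one-dimensional dynamics we quote only Ma\~n\'e's theorem, the one-sided Koebe
principle, and the absence of wandering intervals together with the contraction
principle. No result of~\cite{S} is assumed, but several ingredients come from there.
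The statement of Theorem~\ref{th:land} is a weak form of results in \cite[\S5]{S}.
Lemma~\ref{lem:comp} merges the distortion and binding lemmas of \cite[\S2]{S}, which
go back to \cite{J,BC,T}. Lemmas~\ref{lem:b} and~\ref{lem:typ}(ii) adapt arguments of
\cite[\S4.2]{S} and \cite[\S7.1]{S}. Proposition~\ref{prop:det} is a variant of the
proof of backward contraction in~\cite{BRSS}, and the self-improving inequality in
Proposition~\ref{prop:rec} is modeled on the deterministic estimates
of~\cite{NS,BRSS}. The idea of charging inessential returns to earlier deep ones is
due to Benedicks and Carleson~\cite{BC}.

In \S\ref{s:prel} we fix notation and state Theorems~\ref{th:land} and~\ref{th:tail}.
The Main Theorem is deduced in \S\ref{s:main}. Theorem~\ref{th:land} is proved in
\S\S\ref{s:det}--\ref{s:land}, and Theorem~\ref{th:tail} in
\S\S\ref{s:rec}--\ref{s:tail}.

\section{Preliminaries and statement of results}\label{s:prel}

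\subsection{Admissible spaces}\label{ss:space}
As in~\cite{S}, the smoothness assumption means that $f$ is $C^1$, is $C^3$ off
$\Crit$, and satisfies $|\psi\circ f|=|\phi|^{\ell_c}$ near each $c\in\Crit$. Here
$\ell_c>1$, and $\phi,\psi$ are $C^3$ diffeomorphisms with $\phi(c)=\psi(f(c))=0$.

A space $\Omega$ of $C^1$ self-maps of $[0,1]$ is \emph{admissible} if there are
constants $C_0,O_1,O_2,\xi_0>0$ and $\ell_1,\dots,\ell_r>1$ such that every
$g\in\Omega$ has critical set $\Crit(g)=\{c_1(g)<\dots<c_r(g)\}$ and satisfies
\begin{align}
2|x-y|<d(x,\Crit(g))&\ \Rightarrow\
\Big|\log\frac{|Dg(x)|}{|Dg(y)|}\Big|\le \frac{C_0|x-y|}{d(x,\Crit(g))},
\label{eq:A1}\\
|x-c_i(g)|<\xi_0&\ \Rightarrow\
O_1|x-c_i(g)|^{\ell_i-1}\le|Dg(x)|\le O_2|x-c_i(g)|^{\ell_i-1}.\label{eq:A2}
\end{align}

From now on $f,\Omega,L,\nu_\eps$ are as in the Main Theorem, and $C$ denotes
positive constants depending only on $f,\Omega,L$. Put
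\[
c_i=c_i(f),\qquad \ell=\max_i\ell_i,\qquad M=4^\ell,\qquad
\gamma=\frac1{4L\ell},\qquad \theta_0=\frac1{8(C_0+1)} .
\]
By \eqref{eq:sum}, the orbit of a critical value $v$ never meets $\Crit$, and
$|Df^n(v)|\to\infty$. Therefore
\begin{equation}\label{eq:LD}
\inf\{|Df^{n+1}(v)|: v\in\CV,\ n\ge0,\ d(f^n(v),\Crit)\le\xi\}\to\infty
\quad\text{as }\xi\to0 .
\end{equation}

The critical points of $g\in\Omega_\eps$ are $\xi_0$-separated and lie in
$\{|Df|\le\eps\}$. So for small $\eps$ the point $c_i(g)$ is close to $c_i$, and
$O_1|c_i(g)-c_i|^{\ell_i-1}\le\eps$. Fix $\delta_*>0$ so small that
\begin{equation}\label{eq:crit}
|c_i(g)-c_i|\le\eps^{1/\ell_i}\qquad\text{for } g\in\Omega_\eps,\ \eps\le\delta_*,
\end{equation}
and that the intervals $|x-c_i|\le2\delta_*^{1/\ell_i}$ are pairwise disjoint. We
always assume $\eps\le\delta_*$. The numbers $\delta_k=M^{-k}\delta_*$, $k\ge0$, are
called \emph{scales}.

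\subsection{Notations}
For an $\eps$-random orbit let
\begin{gather*}
d_n=\min_i|x_n-c_i(g_n)|,\qquad \tau_n=\min_i|x_n-c_i(g_n)|^{\ell_i},\\
D_n=\prod_{j<n}|Dg_j(x_j)|,\qquad A_n=\sum_{j<n}\frac{D_j}{d_j}.
\end{gather*}
Note that $\tau_n\le d_n\le1$. Given a scale $\delta$, a time $n\ge0$ is a
\emph{$\delta$-visit} if $\tau_n<\delta$. There is then a unique $i$ with
$|x_n-c_i(g_n)|<\delta^{1/\ell_i}$, and we write
$w_n=w_n(\delta)=\delta^{1/\ell_i}$. Thus $d_n<w_n$. If $\delta_*$ is small, then
\eqref{eq:A2} and \eqref{eq:crit} give a constant $K\ge1$ such that
\begin{equation}\label{eq:K}
\tau_n\le Kd_n|Dg_n(x_n)|,\qquad\text{and}\qquad
d(x_{n+1},\CV)\le K\delta\ \text{ if $\tau_n<\delta$ and $\eps\le\delta$.}
\end{equation}

Let $a(\delta,\eps)$ and $b(\delta,\eps)$ be the least numbers $a,b\in[0,\infty]$
such that, whenever $s$ is the first $\delta$-visit of an $\eps$-random orbit,
\[
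\frac{w_sA_s}{D_s}\le b,\qquad\text{and}\qquad
\frac{w_s}{D_s}\le a\delta\ \text{ if } d(x_0,\CV)\le K\delta .
\]
Both are non-decreasing in $\eps$.

Given an initial value $Z_0\ge0$, define, as long as $D_n>0$,
\[
Z_n=\frac{Z_0+A_n}{D_n},\qquad\text{so that}\qquad
Z_{n+1}=\frac{1+d_nZ_n}{d_n|Dg_n(x_n)|}.
\]
The recursion shows that the first formula may be restarted at any time, with the
quantities $A,D$ of the shifted orbit. When a scale $\delta$ is understood, we put
$z_n=w_nZ_n$ at each $\delta$-visit $n$. By \eqref{eq:K}, at a $\delta$-visit $m$,
\begin{equation}\label{eq:out}
Z_{m+1}\le K(1+z_m)/\tau_m .
\end{equation}
If $\eps\le\delta$ and $n$ is the next $\delta$-visit, then restarting at time $m+1$
gives
\begin{equation}\label{eq:in}
z_n\le b(\delta,\eps)+a(\delta,\eps)\,\delta Z_{m+1}.
\end{equation}

\subsection{Two intermediate theorems}\label{ss:two}

\begin{theo}\label{th:land}
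We have $a(\delta_k,\delta_k)\to0$ and $b(\delta_k,\delta_k)\to0$ as $k\to\infty$.
\end{theo}

Let $J\subset[0,1]$ be a non-degenerate interval. Choose $x_0$ uniformly in $J$, and
choose $g_0,g_1,\dots$ with law $\nu_\eps$, all independently. Let $Z_0$ be the
reciprocal of the distance from $x_0$ to the endpoints of $J$. Then
$\EE\log(1+Z_0)<\infty$. The maps $g_n$ are finite-to-one, so almost surely all $d_n$
are positive and all $Z_n$ are defined. For random variables $X_n\ge0$ put
\[
\av{X_n}=\limsup_{N\to\infty}\frac1N\sum_{n<N}\EE X_n .
\]
This average is subadditive. An event inside the brackets stands for its indicator.

\begin{theo}\label{th:tail}
For all small $\eps>0$, every interval $J$ and every $1\le R\le1/\eps$,
\[
\av{Z_n>R}\le CR^{-\gamma}.
\]
\end{theo}

\subsection{Distortion and binding}

\begin{lemm}\label{lem:comp}
Consider an $\eps$-random orbit with $d_j>0$ for $j<n$. Let $y_0\in[0,1]$,
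$y_{j+1}=h_j(y_j)$ and $E_j=\prod_{i<j}|Dh_i(y_i)|$, where either
\begin{enumerate}
\item[(a)] $h_j=g_j$ for all $j$, and $\Delta=|y_0-x_0|$; or
\item[(b)] $h_j=f$ for all $j$, $y_0\in\CV$, and $\Delta=|y_0-x_0|+W\eps$.
\end{enumerate}
If $\Delta A_n\le\theta_0$, then for $0\le j\le n$,
\[
|y_j-x_j|\le4\Delta D_j\qquad\text{and}\qquad
\Big|\log\frac{E_j}{D_j}\Big|\le\frac{\Delta A_j}{2\theta_0}\le\frac12 .
\]
\end{lemm}

\begin{proof}
The case $j=0$ is clear. Suppose that both bounds hold up to some $j<n$. For $i\le j$
put $\sigma_i=\Delta D_i/d_i$, so that
$\sum_{i\le j}\sigma_i=\Delta A_{j+1}\le\theta_0$. We have
$|y_i-x_i|\le4\sigma_id_i<d_i/2$. By \eqref{eq:A1}, between $x_i$ and $y_i$ the
function $|Dg_i|$ is within a factor $e^{4C_0\sigma_i}$ of $|Dg_i(x_i)|$. In case (b)
we also have
\[
\eps\le\Delta E_{i+1}\le2\Delta D_i|Df(y_i)|\le2\sigma_i|Df(y_i)| .
\]
So in both cases $|Dh_i(y_i)|$ is within a factor $e^{4\sigma_i}$ of $|Dg_i(y_i)|$.
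Multiplying over $i\le j$ gives the second bound for $j+1$.

Let $\eps'=0$ in case (a) and $\eps'=\eps$ in case (b). By the mean value theorem,
\[
\frac{|y_{i+1}-x_{i+1}|}{D_{i+1}}\le
e^{4C_0\sigma_i}\frac{|y_i-x_i|}{D_i}+\frac{2\eps'}{E_{i+1}}\qquad(i\le j).
\]
Hence $|y_{j+1}-x_{j+1}|/D_{j+1}\le e^{1/2}(|y_0-x_0|+2W\eps')\le4\Delta$.
\end{proof}

\subsection{Expansion away from the critical points}

\begin{lemm}\label{lem:mane}
For each scale $\delta$ there are $C_1\ge1$ and $\lambda>1$ such that the following
holds for all small $\eps$. If an $\eps$-random orbit has no $\delta$-visit before
time $n$, then $\lambda^{n+1}+A_n\le C_1D_n$.
\end{lemm}

\begin{proof}
For small $\eps$, the points $x_j$, $j<n$, stay at distance at least $\delta/2$ from
$\Crit$, and the $|Dg_j(x_j)|$ are bounded below. By Ma\~n\'e's theorem (\cite{M},
\cite[\S III.5]{MS}) there is $N$ such that $|Df^N(x)|\ge3$ whenever
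$d(f^j(x),\Crit)\ge\delta/4$ for all $j<N$. By continuity, for small $\eps$ the
derivative along any $N$ consecutive steps of our orbit before time $n$ is at least
$2$. So $D_n/D_j$ grows exponentially in $n-j$, and $A_n/D_n$ is bounded by a
geometric series.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

In this section we assume Theorem~\ref{th:tail}. By \eqref{eq:noise}, every
stationary measure is absolutely continuous. We extend all densities by zero to
$\mathbb R$.

\subsection{Regularity of stationary densities}

\begin{prop}\label{prop:mod}
For all small $\eps$, the density $\varphi$ of any stationary measure satisfies
\[
\|\varphi(\cdot+t)-\varphi\|_1\le C(|t|+\eps)^{\gamma/2}\qquad(t\in\mathbb R).
\]
\end{prop}

\begin{proof}
We may assume $|t|+\eps\le1$. Put $R=(|t|+\eps)^{-1/2}\in[1,1/\eps]$. In the setting
of \S\ref{ss:two}, fix $n$ and the maps $g_j$, and let
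$G=g_{n-1}\circ\dots\circ g_0$. Then $x_n$ has density
\[
\psi(z)=\frac1{|J|}\sum_{x\in J,\ G(x)=z}\frac1{|DG(x)|}.
\]
Let $\psi_R$ be the same sum, restricted to those $x$ whose orbit has $Z_n\le R$.

Suppose $2R|t|\le\theta_0$, and let $x$ be such a point. The closed interval $U$ with
center $x$ and radius $2|t|/D_n$ has radius at most $\theta_0/(Z_0+A_n)$. So
$U\subset J$, and Lemma~\ref{lem:comp}(a) gives
$|\log(|DG|/D_n)|\le R|t|/\theta_0\le1/2$ on $U$. In particular $U$ contains a
preimage of $G(x)+t$. Distinct preimages $x$ of a point $z$ lie in distinct
components of $\{DG\ne0\}$, so their intervals $U$ are disjoint. It follows that
$\psi(z+t)\ge(1-R|t|/\theta_0)\psi_R(z)$, and hence
\[
\|\psi(\cdot+t)-\psi\|_1=2\int(\psi-\psi(\cdot+t))^+
\le2\int(\psi-\psi_R)+4R|t|/\theta_0 .
\]
This bound is trivial if $2R|t|>\theta_0$.

Let $\mathcal P$ be the operator on $L^1[0,1]$ that takes the density of $x_0$ to
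that of $x_1$. It is positive and preserves integrals. Let $u=1_J/|J|$ and
$u_N=\frac1N\sum_{n<N}\mathcal P^nu$. Averaging over the maps and over $n$, we get
from Theorem~\ref{th:tail}
\[
\limsup_{N\to\infty}\|u_N(\cdot+t)-u_N\|_1\le2\av{Z_n>R}+4R|t|/\theta_0
\le C(|t|+\eps)^{\gamma/2}.
\]
The last bound does not depend on $J$, so it holds whenever $u$ is a probability
density that is a step function. Such $u$ approximate $\varphi$ in $L^1$, and
$\|u_N-\varphi\|_1\le\|u-\varphi\|_1$ because $\mathcal P\varphi=\varphi$.
\end{proof}

\subsection{Strong stochastic stability and physical measures}

\begin{proof}[Proof of the Main Theorem]
We begin with an argument of Breiman~\cite{Br}. For continuous $\chi$, the function
$\widetilde\chi(x)=\int\chi(g(x))\,d\nu_\eps(g)$ is continuous. For any starting
point, the variables $\chi(x_{n+1})-\widetilde\chi(x_n)$ are bounded martingale
differences, so their averages tend to zero almost surely. Let $\chi$ range over a
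countable dense set. Then almost surely every limit point of
$\frac1N\sum_{n<N}\delta_{x_n}$ is stationary. Thus stationary measures exist, and
(i) will follow once we know that there is only one.

Let $\eps_k\to0$, and let $\varphi_k$ be any stationary density for $\nu_{\eps_k}$.
Then $\sup_k\|\varphi_k(\cdot+t)-\varphi_k\|_1\to0$ as $t\to0$: use
Proposition~\ref{prop:mod} for large $k$, and continuity of translation for the
finitely many others. By the Kolmogorov--Riesz criterion, $\{\varphi_k\}$ is
precompact in $L^1$. For Lipschitz $\chi$, stationarity gives
$|\int(\chi\circ f-\chi)\varphi_k|\le\operatorname{Lip}(\chi)\eps_k$. So every limit
point is the density of an acip of $f$. Since $f$ is ergodic for the Lebesgue
measure, it has at most one acip. Calling its density $\varphi_f$, we conclude that
\begin{equation}\label{eq:conv}
\sup\{\|\varphi-\varphi_f\|_1:\varphi\text{ a stationary density for }\nu_\eps\}\to0
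\quad\text{as }\eps\to0 .
\end{equation}

Suppose that $\varphi\ne\varphi'$ are stationary densities for the same $\nu_\eps$.
Each of the functions $u=(\varphi-\varphi')^\pm$ satisfies $\mathcal Pu\ge u$, and
hence $\mathcal Pu=u$. After normalization they are stationary densities at distance
$2$ from each other. For small $\eps$ this contradicts \eqref{eq:conv}. This proves
(i), and (ii) is \eqref{eq:conv}.
\end{proof}

\section{A property of the deterministic dynamics}\label{s:det}

\subsection{Two known facts}
The following hold for $C^3$ maps with non-flat critical points whose periodic points
are all hyperbolic repelling. We write $[y,z]$ for the closed interval between $y$
and $z$, in either order.

\smallskip\noindent
\emph{One-sided Koebe principle} \cite[Proposition~1]{BRSS}. There are
$\kappa\in(0,1)$ and $\xi_1>0$ with the following property. Suppose that $f^n$ has no
critical point in $[y,y']$ and that $|f^n([y,y'])|<\xi_1$. If $z\in[y,y']$ and
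$|f^n(y')-f^n(z)|\ge|f^n(z)-f^n(y)|$, then $|Df^n(z)|\ge\kappa|Df^n(y)|$.

\smallskip\noindent
\emph{Pull-backs of short intervals are short.} For each $\xi>0$ there is $\xi'>0$
such that every interval $T$ with $|f^n(T)|<\xi'$ for some $n\ge0$ has $|T|<\xi$. By
compactness, this amounts to $\inf_n|f^n(T)|>0$ for every non-degenerate interval
$T$. That is the contraction principle combined with the absence of wandering
intervals; see \cite[Chapter~IV]{MS} and~\cite{SV}.

\subsection{First landings from near a critical value}

\begin{prop}\label{prop:det}
Given $\eta>0$, the following holds for all small $\delta$. Suppose that an orbit of
$f$ satisfies $d(x_0,\CV)\le K\delta$, $\tau_j\ge\delta$ for $j<s$, and
$|x_s-c_i|\le w:=\delta^{1/\ell_i}$. Then $w\le\eta\delta D_s$.
\end{prop}

\begin{proof}
Fix a large constant $Q$, and then take $\delta$ small. Since $\CV\cup f(\CV)$ misses
$\Crit$, we have $s\ge2$. So $c_i$ belongs to the closed set $f^2([0,1])$, say
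$c_i=f^2(y)$. Then $c_i\in(0,1)$. Otherwise $f(y)$ and $y$, which are not critical,
would both equal the other endpoint of $[0,1]$, and so would $f^2(y)$.

Thus $T=[x_s-Qw,x_s+Qw]\subset(0,1)$. Let $T_j$ be the component of $f^{-(s-j)}(T)$
containing $x_j$. All these intervals are short. Let $j\ge0$ be minimal such that
$F=f^{s-j}$ has no critical point in $T_j$. We choose $v\in\CV$ as follows.
\begin{itemize}
\item If $j=0$, take $v$ with $|x_0-v|\le K\delta$.
\item If $j>0$, then $T_{j-1}$ contains a point $c\in\Crit$, and we take
$v=f(c)\in T_j$. Since $\tau_{j-1}\ge\delta$, \eqref{eq:A2} gives
$|x_j-v|\ge O_1\delta/\ell$.
\end{itemize}
An endpoint of $T_j$ other than $v$ is close to $v$, so it lies in $(0,1)$, and $F$
maps it to an endpoint of $T$. Apply the one-sided Koebe principle, with $y'$ the
endpoint of $T_j$ on the side of $x_j$ away from $v$. This gives
\begin{equation}\label{eq:koebe}
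|DF|\ge\kappa|DF(y)|\ \text{ on }[y,x_j],\qquad\text{for every }y\in T_j\cap[v,x_j].
\end{equation}
(If $x_j=v$, this is trivial.)

Suppose $v\notin T_j$. Then $j=0$, and $F$ maps $T_0\cap[v,x_0]$ onto an interval of
length $Qw$. So $|DF(y)|\ge Qw/(K\delta)$ for some $y\in T_0\cap[v,x_0]$, and
$D_s\ge\kappa Qw/(K\delta)$ by \eqref{eq:koebe}.

Suppose $v\in T_j$. Then $|F(v)-c_i|\le(Q+1)w$, so
$|Df(F(v))|\le O_2(Q+1)^\ell\delta/w$. By \eqref{eq:LD}, $|DF(v)|\ge Q^2w/\delta$ for
small $\delta$. By \eqref{eq:koebe}, $|DF|\ge\kappa Q^2w/\delta$ on $[v,x_j]$, and
therefore $|x_j-v|\le\delta/(\kappa Q)$. For large $Q$ this forces $j=0$, and then
$D_s\ge\kappa Q^2w/\delta$.
\end{proof}

\section{Growth of derivatives along random orbits}\label{s:land}

In this section we prove Theorem~\ref{th:land}. Write $a_k=a(\delta_k,\eps)$ and
$b_k=b(\delta_k,\eps)$. The first lemma derives small distortion from expansion, and
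the second derives expansion from small distortion.

\begin{lemm}\label{lem:b}
If $\eps\le\delta_k$ and $KMa_k\le1/2$, then $b_{k+1}\le(b_k+KMa_k)/2$.
\end{lemm}

\begin{proof}
Let $s$ be the first $\delta_{k+1}$-visit of an $\eps$-random orbit. Take $Z_0=0$ and
consider $z_n$ at the $\delta_k$-visits $n\le s$. At the first of them, $z_n\le b_k$.
For consecutive ones $m<n$ we have $\tau_m\ge\delta_k/M$, so \eqref{eq:out} and
\eqref{eq:in} give $z_n\le b_k+KMa_k+z_m/2$. Hence $z_s\le2(b_k+KMa_k)$. It remains
to note that $w_s(\delta_{k+1})\le w_s(\delta_k)/4$.
\end{proof}

Put $C_2=(K+W)/\theta_0$, and fix an integer $p\ge1$ with $4^p\ge KMC_2$.

\begin{lemm}\label{lem:a}
Given $0<\theta\le4^{-p}$, the following holds for all large $k$ and all
$\eps\le\delta_k$. If $b_{k-p}\le\theta$ and $b_k\le\theta$, then $KMa_k\le\theta$.
\end{lemm}

\begin{proof}
Let $\delta=\delta_k$. Consider an $\eps$-random orbit with $|x_0-v|\le K\delta$,
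$v\in\CV$, and with first $\delta$-visit $s$. Let $t\le s$ be its first
$\delta_{k-p}$-visit. Put $w=w_s(\delta)$ and
$w'=w_t(\delta_{k-p})=(M^p\delta)^{1/\ell_i}$, where $c_i$ is the critical point near
$x_t$. We claim that
\begin{equation}\label{eq:claim}
w'\le C_2\theta\delta D_t .
\end{equation}
If not, then $A_t\le\theta D_t/w'<1/(C_2\delta)$. So Lemma~\ref{lem:comp}(b) applies
to $y_0=v$ up to time $t$, with $\Delta\le\theta_0C_2\delta$. Together with
\eqref{eq:crit} it gives
\[
|Df^t(v)|\le2D_t\le\frac{2w'}{C_2\theta\delta},\qquad
|f^t(v)-c_i|\le4\Delta D_t+2w'\le\frac{3w'}\theta .
\]
Hence $|Df^{t+1}(v)|\le C\theta^{-\ell}(w')^{\ell_i}/\delta=C\theta^{-\ell}M^p$. For
large $k$ this contradicts \eqref{eq:LD}, and \eqref{eq:claim} follows.

If $t=s$, then $w\le4^{-p}w'$. If $t<s$, then
$D_t/w'\le D_t/d_t\le A_s\le\theta D_s/w$. In both cases
\[
\frac w{D_s}\le4^{-p}\frac{w'}{D_t}\le4^{-p}C_2\theta\delta
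\le\frac{\theta\delta}{KM}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:land}]
To start the induction, let $\bar a_k,\bar b_k$ be the limits of $a_k,b_k$ as
$\eps\to0$ with $k$ fixed. They are finite by Lemma~\ref{lem:mane}.

Suppose $\bar a_k>2\eta>0$. Then for arbitrarily small $\eps$ there is an
$\eps$-random orbit with $d(x_0,\CV)\le K\delta_k$ whose first $\delta_k$-visit $s$
satisfies $w_s\ge2\eta\delta_kD_s$. By Lemma~\ref{lem:mane} these times $s$ are
bounded. Along a subsequence the orbits converge to an orbit of $f$ that satisfies
the hypotheses of Proposition~\ref{prop:det} but not its conclusion. This is
impossible for large $k$. So $\bar a_k\to0$. By Lemma~\ref{lem:b},
$\bar b_{k+1}\le(\bar b_k+KM\bar a_k)/2$ for large $k$, so $\bar b_k\to0$ as well.

Now let $0<\theta\le4^{-p}$. Choose $k_0$ large and then $\eps_1>0$ small, so that
Lemma~\ref{lem:a} holds for $k\ge k_0$, and so that $b_j\le\theta$ for
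$k_0-p\le j\le k_0$ and $\eps\le\eps_1$. Fix $\eps\le\eps_1$. Suppose that
$k\ge k_0$, $\delta_k\ge\eps$, and $b_j\le\theta$ for $k-p\le j\le k$. Then
$KMa_k\le\theta$ by Lemma~\ref{lem:a}, and so $b_{k+1}\le\theta$ by
Lemma~\ref{lem:b}. By induction, $a_k,b_k\le\theta$ for all $k\ge k_0$ with
$\delta_k\ge\eps$. For large $k$ we may take $\eps=\delta_k$.
\end{proof}

\section{Slow recurrence of random orbits to the critical set}\label{s:rec}

For the rest of the paper we work in the setting of \S\ref{ss:two}. For $R\ge0$ and
$t>0$ let
\[
\Phi_R(t)=\av{\tau_n<t,\ Z_{n+1}>R},\qquad \Phi(t)=\Phi_0(t)=\av{\tau_n<t}.
\]
The aim of this section is the following estimate.

\begin{prop}\label{prop:rec}
For all small $\eps$, every $J$ and every $t>0$, we have $\Phi(t)\le Ct^{2\gamma}$.
\end{prop}

Given $g_n$, the condition $\tau_n<t\le1$ confines $x_n$ to a set of measure at most
$2rt^{1/\ell}$. As $x_n$ is independent of $g_n$, \eqref{eq:noise} gives the crude
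bound
\begin{equation}\label{eq:crude}
\PP(\tau_n<t)\le C(\eps,J)\,t^{4\gamma}\qquad(n\ge0).
\end{equation}
We have $\log^+(t/\tau_n)=\int_0^t1_{\tau_n<u}\,du/u$. So Fatou's lemma, with
\eqref{eq:crude} as a majorant, yields
\begin{equation}\label{eq:fatou}
\av{1_{Z_{n+1}>R}\,\log^+(t/\tau_n)}\le\int_0^t\Phi_R(u)\,\frac{du}u .
\end{equation}

\subsection{Visits with large distortion}

\begin{lemm}\label{lem:count}
For each $\eta\in(0,1)$ there is a scale $\hdelta(\eta)$ with the following property.
For every scale $\delta\in[\eps,\hdelta(\eta)]$, every $H\ge1$ and every
$0\le R\le H/(\eta\delta)$,
\[
\av{\tau_n<\delta,\ z_n>H}\le\int_0^{\eta\delta}\Phi_R(u)\,\frac{du}u .
\]
\end{lemm}

\begin{proof}
By Theorem~\ref{th:land} we can choose $\hdelta(\eta)$ so that $a=a(\delta,\eps)$ and
$b=b(\delta,\eps)$ satisfy $4eKa\le\eta$ and $b\le1/2$. At each $\delta$-visit put
$V_n=\log^+(z_n/H)$. Let $m<n$ be consecutive $\delta$-visits. If $z_n\le H$, then
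$V_n=0$. If $z_n>H$, then \eqref{eq:in} and \eqref{eq:out} give
\[
z_n\le2a\delta Z_{m+1}\le\frac{\eta\delta}{e\tau_m}\max(z_m,H).
\]
The first inequality shows that $Z_{m+1}>R$, and the second that
$V_n+1\le V_m+\log(\eta\delta/\tau_m)$. So in all cases
\[
1_{z_n>H}\le V_m-V_n+1_{Z_{m+1}>R}\log^+(\eta\delta/\tau_m).
\]
At the first $\delta$-visit $s$ we have $w_s\le D_s$, since either $s=0$ or
$1\le A_s\le D_s/w_s$. Thus $z_s\le1+Z_0$. Summing over the visits, we obtain
\[
\#\{n<N:\tau_n<\delta,\ z_n>H\}\le1+\log(1+Z_0)
+\sum_{m<N}1_{Z_{m+1}>R}\log^+\frac{\eta\delta}{\tau_m}.
\]
Take expectations, divide by $N$ and apply \eqref{eq:fatou}.
\end{proof}

\subsection{Deep visits}
A visit is unlikely to be deep if its distortion is bounded, or if its scale is that
of the noise.

\begin{lemm}\label{lem:typ}
Let $\eps$ be small, let $\delta\ge\eps$ be a scale, and let $0<q\le1/M$.
\begin{enumerate}
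\item[(i)] We have $\av{\tau_n<q\delta,\ z_n\le1}\le Cq^{1/\ell}\Phi(\delta)$, where
$z_n=w_n(\delta)Z_n$.
\item[(ii)] If $\delta<M\eps$, then $\Phi(q\delta)\le Cq^{4\gamma}\Phi(M\delta)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix the maps $g_j$, and write $\tau_j(y)$ for the value of $\tau_j$ on the orbit of
$y$. Suppose that the orbit of $x$ has $\tau_n<q\delta$ and $w_nA_n\le D_n$. Put
\[
U=U(x,n)=\{y\in[0,1]:|y-x|<\theta_0w_n/D_n\}.
\]
As in the previous proof $w_n\le D_n$, so $|U|\ge\theta_0w_n/D_n$. For $y\in U$,
Lemma~\ref{lem:comp}(a) gives $|y_n-x_n|\le w_n/2$, and $|y_j-x_j|\le d_j/2$ for
$j<n$. Also $x_n$ is within $q^{1/\ell}w_n\le w_n/4$ of a critical point $c_i(g_n)$.
Hence
\begin{equation}\label{eq:U1}
\tau_n(y)<\delta,\qquad \tau_j(y)\ge\tau_j(x)/M\quad(j<n).
\end{equation}
If moreover $\tau_n(y)<q\delta$, then $|y_n-c_i(g_n)|<q^{1/\ell}w_n$. The map
$y\mapsto y_n$ has derivative at least $D_n/2$ in absolute value on $U$, so
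\begin{equation}\label{eq:U2}
|\{y\in U:\tau_n(y)<q\delta\}|\le Cq^{1/\ell}|U| .
\end{equation}
We shall also use a covering fact. If a Borel set $Y\subset[0,1]$ is covered by
relatively open intervals $U$ with $|Y\cap U|\le\sigma|U|$, then
$|Y|\le2\sigma|\bigcup U|$. Indeed, each compact subset of $Y$ has a finite subcover
of multiplicity at most two.

(i) Fix $n$, and let $Y$ be the set of $x\in J$ whose orbit has $\tau_n<q\delta$ and
$z_n\le1$. For $x\in Y$ we have $w_n(Z_0+A_n)\le D_n$, so $U(x,n)$ is defined and
lies in $J$. By \eqref{eq:U1} and \eqref{eq:U2},
$|Y|\le Cq^{1/\ell}|\{y\in J:\tau_n(y)<\delta\}|$. Now average over the maps and
over $n$.

(ii) By Theorem~\ref{th:land} we may assume $a(\delta,\eps),b(\delta,\eps)\le1$. Let
$Y=Y(g_0,g_1,\dots)$ be the set of $x$ with $d(x,\CV)\le K\delta$ whose first
$\delta$-visit $s$ exists and has $\tau_s<q\delta$. For $x\in Y$, the interval
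$U=U(x,s)$ is defined and has radius at most $\delta$.

Let $y\in Y\cap U$. By \eqref{eq:U1}, $s$ is a $\delta$-visit of $y$, and
$\tau_j(y)\ge\delta/M\ge q\delta$ for $j<s$. Since $y\in Y$, its first $\delta$-visit
must be $s$. So $|Y\cap U|\le Cq^{1/\ell}|U|$ by \eqref{eq:U2}. All the intervals $U$
lie within $(K+1)\delta$ of $\CV$, and therefore $|Y|\le Cq^{1/\ell}\eps$.

Let $\mathcal E_n$ be the event that $n$ is a $\delta$-visit and that the next
$\delta$-visit $n'$ exists and has $\tau_{n'}<q\delta$. Let $B$ be the union of the
intervals $|x-c_i|\le2\delta^{1/\ell_i}$. On $\mathcal E_n$ we have $x_n\in B$ and
$g_n(x_n)\in Y(g_{n+1},g_{n+2},\dots)$, by \eqref{eq:crit} and \eqref{eq:K}. The map
$g_n$ is independent of $(x_n,g_{n+1},g_{n+2},\dots)$. So \eqref{eq:noise} and
\eqref{eq:crit} give
\[
\PP(\mathcal E_n)\le Cq^{4\gamma}\,\PP(x_n\in B)\le Cq^{4\gamma}\,\PP(\tau_n<M\delta).
\]
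Finally, $\#\{n<N:\tau_n<q\delta\}\le1+\sum_{n<N}1_{\mathcal E_n}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rec}}
Let $S=\sup_{t>0}\Phi(t)/t^{2\gamma}$, which is finite by \eqref{eq:crude}. Let
$q_0\le1/M$ be a small constant to be chosen. Put $\eta=q_0^2$, and assume
$\eps\le\hdelta(\eta)$.

Given $t\le q_0\hdelta(\eta)$, let $\delta$ be the least scale with
$\delta\ge\max(\eps,t/q_0)$, and write $t=q\delta$. Then $\delta\le\hdelta(\eta)$ and
$q\le q_0$. Moreover, either $\delta<M\eps$ or $q>q_0/M$. In the first case,
Lemma~\ref{lem:typ}(ii) gives $\Phi(t)\le CSq^{4\gamma}\delta^{2\gamma}$. In the
second case, Lemma~\ref{lem:typ}(i) and Lemma~\ref{lem:count} with $H=1$, $R=0$ give
\[
\Phi(t)\le CSq^{1/\ell}\delta^{2\gamma}+CS(\eta\delta)^{2\gamma}
\le CSq^{4\gamma}\delta^{2\gamma}.
\]
In both cases $\Phi(t)\le Cq_0^{2\gamma}St^{2\gamma}$, with $C$ independent of $q_0$.
Choose $q_0$ so that $Cq_0^{2\gamma}\le1/2$. Since $\Phi\le1$, we get
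$S\le S/2+(q_0\hdelta(\eta))^{-2\gamma}$, and the proposition follows. \qed

\section{Reaching a large scale}\label{s:tail}

We first show that $Z_{n+1}$ is rarely large when $x_n$ is near the critical set.
Lemma~\ref{lem:mane} then takes care of all other times.

\begin{lemm}\label{lem:PhiR}
There is a scale $\hdelta$ such that, for all small $\eps$ and every $J$,
\[
\Phi_R(t)\le C(t/R)^\gamma\qquad(0<t\le\hdelta,\ \ 1\le R\le1/\eps).
\]
\end{lemm}

\begin{proof}
Let $\eta\le1/(2KM)$ be a small constant to be chosen. Put $\hdelta=\hdelta(\eta)$,
$\rho=2KM/R\ge\eps$ and $S_R=\sup_{t\le\hdelta}\Phi_R(t)/t^\gamma$. By
Proposition~\ref{prop:rec}, $S_R$ is finite.

Let $t\le\hdelta$, and suppose that $\rho\le\tau_n<t$ and $Z_{n+1}>R$. Let $\delta$
be the scale with $\delta/M\le\tau_n<\delta$, so that
$\rho<\delta\le\min(Mt,\hdelta)$. At this scale, \eqref{eq:out} gives
$1+z_n>R\delta/(KM)=2\delta/\rho$, and so $z_n>\delta/\rho$.
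Lemma~\ref{lem:count} applies with $H=\delta/\rho$, because
$H/(\eta\delta)=1/(\eta\rho)\ge R$. Summing over the scales
$\rho<\delta\le\min(Mt,\hdelta)$ and using Proposition~\ref{prop:rec}, we obtain
\[
\Phi_R(t)\le\Phi(\min(t,\rho))+\sum_\delta\int_0^{\eta\delta}\Phi_R(u)\,\frac{du}u
\le C(t\rho)^\gamma+C\eta^\gamma S_Rt^\gamma ,
\]
with $C$ independent of $\eta$. Choose $\eta$ so that $C\eta^\gamma\le1/2$. Then
$S_R\le2C\rho^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
Take $\hdelta$ from Lemma~\ref{lem:PhiR}, and take $C_1,\lambda$ from
Lemma~\ref{lem:mane} for this scale. In this proof a visit means a $\hdelta$-visit.
Put $R'=2C_1R$ and $V_n=\log^+(Z_n/R')$, and call $n$ \emph{bad} if $Z_n>R'$. If
there is no visit in $[j,n)$, then Lemma~\ref{lem:mane} gives
$Z_n\le C_1+C_1\lambda^{-(n-j+1)}Z_j$. If $n$ is also bad, then $C_1<Z_n/2$, and so
\begin{equation}\label{eq:decay}
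0<V_n\le\log(Z_j/R)-(n-j+1)\log\lambda .
\end{equation}

Fix $N$. Let $m<N$ be a visit, and let $m'$ be the next visit, or $N$ if there is
none before $N$. Let $k$ be the number of bad times in $(m,m']$. We claim that
\begin{equation}\label{eq:tele}
k\log\lambda\le V_m-V_{m'}+1_{Z_{m+1}>R}\log(4KC_1/\tau_m).
\end{equation}
If $k=0$, then $V_{m'}=0$ and this is clear. Otherwise let $n$ be the last bad time
in $(m,m']$, so that $n-m\ge k$ and $V_{m'}\le V_n$. By \eqref{eq:decay} with
$j=m+1$, we have $Z_{m+1}>R$ and $V_{m'}+k\log\lambda\le\log(Z_{m+1}/R)$. By
\eqref{eq:out}, $Z_{m+1}\le2K\max(Z_m,R')/\tau_m$. This proves \eqref{eq:tele}.

Let $m_0$ be the first visit, or $N$ if there is none before $N$, and let $k_0$ be
the number of bad times in $[0,m_0]$. The same argument with $j=0$ gives
$k_0\log\lambda\le\log^+Z_0-V_{m_0}$. Adding all these inequalities, we find
\[
\#\{n\le N:Z_n>R'\}\,\log\lambda\le\log^+Z_0
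+\sum_{m<N}1_{\tau_m<\hdelta,\ Z_{m+1}>R}\,\log\frac{4KC_1}{\tau_m}.
\]
By \eqref{eq:fatou} and Lemma~\ref{lem:PhiR},
\[
\av{Z_n>2C_1R}\le C\Phi_R(\hdelta)+C\int_0^{\hdelta}\Phi_R(u)\,\frac{du}u
\le CR^{-\gamma}\qquad(1\le R\le1/\eps).
\]
This proves the theorem for $R\ge2C_1$. For smaller $R$ it holds after enlarging $C$.
\end{proof}

\end{document}
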